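# The optimal constant in Turán's converse Markov inequality for thin convex domains, and the Glazyrina–Révész conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K\subset\mathbb C$ be a *convex domain*, that is, a compact convex set with nonempty interior. Let $d$ be its diameter and $w$ its minimal width. Let $\mathcal P_n(K)$ be the set of polynomials of degree exactly $n\ge1$ with all zeros in $K$. For $0<q\le\infty$ put
$$M_{n,q}(K)=\inf_{p\in\mathcal P_n(K)}\frac{\|p'\|_q}{\|p\|_q},$$
where the norms are taken with respect to arc length on $\partial K$.

**Previous results.** The problem goes back to Turán [1] and Erőd [2]. The best general lower bound of order $n$ known to me is the Halász–Révész theorem [3]:
$$M_{n,\infty}(K)\ge0.0003\,wn/d^2.$$
(The 2005 preprint of [3] states the constant $0.0006$.) Komarov [4], improving an upper bound from [3], proved $M_{n,\infty}(K)\le28\,wn/d^2$ for $n>d^2/w^2$.

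For finite $q$, Glazyrina and Révész conjectured that $M_{n,q}(K)\ge c(K,q)\,n$ for every convex domain; see [5], [6, Conjecture 1] and [7]. They proved this for special classes, including smooth domains [5] and polygons [7]. For general $K$, $q\ge1$ and large $n$, their bound is $c\,(w^2/d^3)\,n/\log n$ [6]. The upper bound $M_{n,q}(K)\le C_q\,wn/d^2$ for large $n$ is due to Glazyrina, Goryacheva and Révész [8].

**New results.** Let $\kappa=0.29897\ldots$ be the positive root of
$$\kappa(2+\kappa)\log(1+2/\kappa)=2(1-\kappa).\tag{1}$$
The root is unique, because (1) is equivalent to $\int_0^1\sqrt{s^2+\kappa(2+\kappa)}\,ds=1$.

**Theorem 1.** *(a) For every convex domain with $w\le d/3$ and every $n\ge1$,*
$$M_{n,\infty}(K)\ge\kappa\,\frac{w}{d^2}\,n.$$

*(b) For every convex domain and every $n\ge1$,*
$$M_{n,\infty}(K)\ge\frac15\,\frac{w}{d^2}\,n.$$

*(c) The constant in (a) is optimal. For every $\kappa'>\kappa$ there are triangles, with $w/d$ arbitrarily small, such that $\limsup_{n\to\infty}M_{n,q}(K)/n<\kappa'w/d^2$ for all $0<q\le\infty$.*

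Thus the best constant valid for all convex domains lies in $[0.2,\,0.299]$. I do not know whether it equals $\kappa$.

**Theorem 2.** *For every convex domain, every $0<q<\infty$ and every $n\ge1$,*
$$M_{n,q}(K)\ge\frac{450^{-2/q}}{17}\,\frac{w}{d^2}\,n.$$

This proves the Glazyrina–Révész conjecture. By [8], the dependence on $w$, $d$ and $n$ is optimal for every $K$ and large $n$, up to a factor depending only on $q$.

Theorem 2 follows from a pointwise inequality. For $\zeta\in\partial K$ let
$$\Gamma(\zeta)=\{z\in K:\ |z-\zeta|\le7\operatorname{dist}(z,\partial K)\}.$$

**Theorem 3.** *For every $p\in\mathcal P_n(K)$ and every $\zeta\in\partial K$,*
$$\max_{\Gamma(\zeta)}|p'|\ge\frac{wn}{17d^2}\,|p(\zeta)|.$$

Like Erőd, Halász and Révész, we compare $|p|$ at a boundary point with its values on a nearby set. In place of Chebyshev's lemma and a partition of the zeros, we average $\log|p|$ against one explicit measure on a circular arc.

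## 2. A geometric lemma

In Sections 2–4 we normalize so that $d=1$, $\zeta=0\in\partial K$ and $K\subset\{\operatorname{Im}t\ge0\}$.

Among the closed discs of radius $1$ containing $K$, choose one whose centre $c$ has the largest imaginary part. The disc contains $0$, so it meets $\mathbb R$ in an interval $[-x_1,x_2]$ with $x_1,x_2\ge0$.

Suppose $x_1x_2=0$. Then $|c|=1$ and $\operatorname{Re}(c/t)\ge1/2$ on $K\setminus\{0\}$. Summing over the zeros gives Turán's estimate
$$|p'(0)|\ge\tfrac n2|p(0)|\qquad(p\in\mathcal P_n(K)).\tag{2}$$

From now on assume $x_1,x_2>0$. Put
$$X=x_1+x_2,\qquad\mathcal C=\{z:\ |\operatorname{Re}z|\le\sqrt3\operatorname{Im}z\}.$$
Let $\Delta_\alpha$ be the closed isosceles triangle in the upper half-plane with base $[-x_1,x_2]$ and base angles $\alpha$.

**Lemma 1.** *There is $\gamma\in(0,\pi/6]$ with $X=2\sin\gamma$ and $\operatorname{Im}c=\cos\gamma\ge w$. Moreover, $\mathcal C\cap\Delta_\alpha\subset K$ for $\alpha=\arcsin w$.*

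*Proof.* Since $d=1$, the points of $K$ on the circle $|t-c|=1$ lie in an arc of length at most $\pi/3$ with endpoints $A,B\in K$.

This arc contains $c-i$. Otherwise, by separation, some vector with positive imaginary part has positive scalar product with $Z-c$ for every $Z$ on the arc. Moving the disc slightly along that vector keeps $K$ inside it, contrary to the choice of $c$.

As $\operatorname{Im}A,\operatorname{Im}B\ge0$, we may label the endpoints so that $A,-x_1,c-i,x_2,B$ occur on the arc in this order. Hence $X=2\sin\gamma$ and $\operatorname{Im}c=\cos\gamma$ with $0<\gamma\le\pi/6$. By the inscribed angle theorem,
$$A=-x_1\quad\text{or}\quad\arg(A+x_1)\in[5\pi/6,\pi),\tag{3}$$
and symmetrically for $B$.

For $Z$ on the circle, $|t-Z|\le1$ is equivalent to $|t-c|^2\le2\langle t-c,Z-c\rangle$. If $t\in K$, this holds for $Z=A$ and $Z=B$. It then holds for every $Z$ on the arc, because $Z-c=\lambda(A-c)+\lambda'(B-c)$ with $\lambda,\lambda'\ge0$ and $\lambda+\lambda'\ge1$.

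Choose $T\in K$ with $\operatorname{Im}T\ge w$. Taking $Z=c-i$ gives $w\le\cos\gamma$. Taking $Z=-x_1$ and $Z=x_2$ shows that both base angles of the triangle with vertices $-x_1,x_2,T$ have sine at least $w$. So this triangle contains $\Delta_\alpha$.

Let $f$ be a real linear functional and put $m=\max_Kf\ge0$. It suffices to show that $f\le m$ on $\mathcal C\cap\Delta_\alpha$. If $f(-x_1)\le m$ and $f(x_2)\le m$, then $f\le m$ on $\Delta_\alpha$. If $f(-x_1)>m$, then $f(1)<0$ and $f(A+x_1)<0$, so (3) gives $f\le0$ on $\mathcal C$. The case $f(x_2)>m$ is symmetric. ∎

## 3. An extremal potential

Put $b=1+\kappa$ and $a=\sqrt{b^2-1}$, so that $a^2=0.68732\ldots$. Using (1), define
$$\sigma=\operatorname{arsinh}\frac1a=\frac{1-\kappa}{a^2}=1.0199\ldots,\qquad\Lambda=\frac1{b\sigma}=\frac{a^2}{1-\kappa^2}=0.75479\ldots.$$

The harmonic measure of $\widehat{\mathbb C}\setminus[-a,a]$ at $iy$, $y>0$, is the probability measure
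$$d\omega_y(\xi)=\frac{y\sqrt{a^2+y^2}}{\pi(\xi^2+y^2)\sqrt{a^2-\xi^2}}\,d\xi,\qquad|\xi|<a.$$
Its second moment is $y\sqrt{a^2+y^2}-y^2$. The classical balayage identity [9, Section II.4] reads
$$\int\log|\xi-t|\,d\omega_y(\xi)=\log|t-iy|-\operatorname{arsinh}(y/a)\qquad(-a\le t\le a).\tag{4}$$

Let $\omega=\omega_1$ and
$$\nu=\Lambda\omega-\partial_y\omega_y\big|_{y=1}=\Big(\Lambda-1-\frac1{b^2}+\frac2{1+\xi^2}\Big)\omega\ \ge\ 0.34\,\omega.$$
Then
$$\int d\nu=\Lambda,\qquad\int\xi^2d\omega=\kappa,\qquad\int\xi^2d\nu=\Lambda\kappa-\frac{\kappa^2}b=\Lambda-2\kappa=0.15685\ldots.\tag{5}$$

We use a parameter $\ell>0$ and two sets of constants.

| Case | Range | $\varepsilon$ | $\Theta$ | $k_0$ | $k_1$ |
|---|---|---|---|---|---|
| I | $\ell\le0.17$ | $\kappa\ell^2/\sigma$ | $1$ | $\kappa(1-0.3\ell^2)$ | $\kappa$ |
| II | $\ell\le\frac12\cos\gamma$ | $0$ | $1.43$ | $0.286$ | $0.318$ |

In both cases $\varepsilon<0.0085$, so $\mu=\nu-\varepsilon\omega$ is a positive even measure. Define
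$$U(s)=\int\log|1-(\xi-i)s|\,d\mu(\xi),\qquad J=\Big\{\frac1{\xi-i}:\ |\xi|\le a\Big\}.$$
The function $U$ is continuous on $\mathbb C$, harmonic off $J$, and tends to $+\infty$ at infinity. Identity (4) and its $y$-derivative, together with $\Lambda\sigma=1/b$, give
$$U(s)=\varepsilon\sigma-\operatorname{Im}s\qquad(s\in J).\tag{6}$$

Write $u=\xi^2$ and $N=1+u$. Pairing $\xi$ with $-\xi$ gives, for $s=x+iy$,
$$U(s)=\frac14\int\log Q(s)\,d\mu,\qquad Q(s)=(1-2y+N|s|^2)^2-4ux^2.\tag{7}$$
For real $x$ and $v=x^2$ we have $Q(x)=1+2(1-u)v+N^2v^2$. Thus on $\mathbb R$ the function $U$ is even and increases with $|x|$, and $U(0)=0$.

**Lemma 2.** *In both cases, for $-\ell\le x\le\ell$,*
$$k_0(\ell^2-x^2)\le U(\ell)-U(x)\le k_1(\ell^2-x^2).$$

*Proof.* Let $k(v)=\frac d{dv}U(\sqrt v)$. We must bound the mean of $k$ over $[x^2,\ell^2]$. Differentiating (7) and using (5),
$$2k(v)=\int\frac{1-u+N^2v}{Q}\,d\mu=2\kappa-(1-\kappa)\varepsilon+\frac v{1+v}\int\big((R+1)u-1\big)\,d\mu,\tag{8}$$
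where $Q=Q(\sqrt v)$ and $R=(5-u+N^2v)/Q$. For $0\le u\le0.69$ and $0\le v\le1/4$,
$$(5-R)Q=u+\big(10(1-u)-N^2\big)v+5N^2v^2\ge0,$$
$$(R-3)Q=2-u-6(1-u)v+N^2v(1-3v)\ge0.$$
If $v\le0.03$, then also
$$(R-4.25)Q\ge0.75-u-8.5(1-u)v+0.87v\ge0.06-1.765v>0.$$

In Case II, (5) gives $\int(4u-1)\,d\nu>-0.128$ and $\int(6u-1)\,d\nu<0.187$. Since $v/(1+v)\le1/5$, formula (8) yields $0.286\le k(v)\le0.318$.

In Case I, $(1-\kappa)\varepsilon=\kappa a^2\ell^2$, and $0.205<\kappa a^2<0.206$. By (5),
$$\int(6u-1)\,d\mu<0.187,\qquad\int(5.25u-1)\,d\mu>0.0686-0.57\varepsilon>0.063.$$
Hence, for $0\le v\le\ell^2<0.03$,
$$2\kappa-0.206\ell^2+0.06v\le2k(v)\le2\kappa.$$
The mean of $v$ over $[x^2,\ell^2]$ is at least $\ell^2/2$. So the mean of $2k$ is at least $2\kappa-0.176\ell^2\ge2k_0$. ∎

**Lemma 3.** *In both cases, the function*
$$V(s)=U(s)+\frac\Theta X\operatorname{Im}s-U(\ell)$$
*is nonnegative on $\Omega=\{s=x+iy:\ y\ge0,\ \ell^2-|s|^2\le2\ell y\cot\gamma\}$.*

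*Proof.* By the minimum principle it suffices to check $J$ and $\partial\Omega$.

On $J$ we have $y\ge b^{-2}$. Using $X\le1$, (6) and Lemma 2, we get
$$V\ge\varepsilon\sigma+(\Theta-1)b^{-2}-k_1\ell^2\ge0.$$
On the real rays $|x|\ge\ell$ we have $V\ge0$ because $U$ increases with $|x|$.

It remains to consider the arc $\ell^2-r^2=2\ell y\cot\gamma$, $y\ge0$, where $r=|s|$. On this arc $r\le\ell$ and $y\le\ell\tan(\gamma/2)$. So $y\le0.046$ in Case I. In Case II, $y\le\frac12\cos\gamma\tan(\gamma/2)\le0.117$.

Put $\eta=Nr^2$ and $P=(1+\eta)/Q(r)$. From (7),
$$Q(s)=Q(r)-4y(1+\eta)+4Ny^2,\qquad NQ(r)-(1+\eta)^2=u(1-\eta)^2\ge0.$$
Therefore $Q(s)/Q(r)\ge(1-2Py)^2$. Since $2(1-u)/N\ge0.37$ for $u\le a^2$,
$$P\le\frac{1+\eta}{1+0.37\eta+\eta^2}\le\min\{1.085,\ 1+0.63\eta\}.$$
In Case I we have $\eta<0.049$, so $P\le1.031$.

Now use $-\log(1-t)\le t/\sqrt{1-t}$ for $0\le t<1$, and $\int d\mu\le\Lambda$. This gives
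$$U(r)-U(s)\le\int\frac{Py}{\sqrt{1-2Py}}\,d\mu\le Cy,$$
with $C=0.82$ in Case I and $C=0.95$ in Case II. By Lemma 2, $U(\ell)-U(r)\le2k_1\ell y\cot\gamma$. Adding the two estimates,
$$X\big(U(\ell)-U(s)\big)\le(2C\sin\gamma+4k_1\ell\cos\gamma)\,y.$$
The coefficient of $y$ is at most $1.64\sin\gamma+0.204\cos\gamma$ in Case I, and at most $1.9\sin\gamma+0.636\cos^2\gamma$ in Case II. Both expressions increase on $[0,\pi/6]$. At $\pi/6$ they equal $0.996\ldots$ and $1.427$ respectively, so each is less than the corresponding $\Theta$. ∎

## 4. Proofs of Theorem 1(a), (b) and Theorem 3

By (2) we may assume $x_1,x_2>0$. We may also assume $p(0)\ne0$. Put
$$h=\frac{2\ell x_1x_2}X,\qquad x_0=\frac{\ell(x_2-x_1)}X,\qquad S(t)=x_0+\frac h{\bar t},$$
and let $\Pi(t)=|t|^2-(x_2-x_1)\operatorname{Re}t-x_1x_2$. Direct computation gives
$$\ell^2-x_0^2=\frac{2\ell h}X,\qquad\operatorname{Im}S(t)=\frac{h\operatorname{Im}t}{|t|^2},\qquad\ell^2-|S(t)|^2=\frac{2\ell h\,\Pi(t)}{X|t|^2}.\tag{9}$$
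The disc $|t-c|\le1$ is given by $\Pi(t)\le X\cot\gamma\operatorname{Im}t$. Hence $S(K\setminus\{0\})\subset\Omega$.

For $|\xi|\le a$ define $z_\xi$ by $S(z_\xi)=1/(\xi-i)$. For $t\in K\setminus\{0\}$, Lemmas 2 and 3 and (9) give
$$\int\log\Big|1-\frac{z_\xi}t\Big|\,d\mu(\xi)=U(S(t))-U(x_0)\ge\frac hX\Big(2\ell k_0-\Theta\frac{\operatorname{Im}t}{|t|^2}\Big).$$
Sum this over the zeros $t_j$ of $p$. Since $\sum\operatorname{Im}t_j/|t_j|^2=\operatorname{Im}(p'(0)/p(0))$, we obtain the main inequality
$$2\ell k_0\,n\le\Theta\Big|\frac{p'(0)}{p(0)}\Big|+\frac Xh\int\log\Big|\frac{p(z_\xi)}{p(0)}\Big|\,d\mu(\xi).\tag{10}$$

**Location of the points $z_\xi$.** We have $h/\bar z_\xi=(\xi-Nx_0+i)/N$, where $N=1+\xi^2\le b^2$. Thus $\operatorname{Im}z_\xi>0$, and
$$|z_\xi|\le hN,\qquad\frac{|\operatorname{Re}z_\xi|}{\operatorname{Im}z_\xi}\le a+\ell b^2.\tag{11}$$
Since $a+b^2/2<\sqrt3$, it follows that $z_\xi\in\mathcal C$. Next, (9) gives
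$$-\frac{\Pi(z_\xi)}{X\operatorname{Im}z_\xi}=\frac{1-N\ell^2}{2\ell}\ge\frac{1-b^2\ell^2}{2\ell}=:\cot\beta,\qquad0<\beta<\frac\pi2.$$
So $z_\xi$ lies in the circular segment over $[-x_1,x_2]$ with base angles $\beta$, and hence in $\Delta_\beta$. Moreover,
$$\sin\beta=\frac{2\ell}{\sqrt{1+2(1-a^2)\ell^2+b^4\ell^4}}\le\frac{2\ell}{1+0.31\ell^2}.\tag{12}$$
By Lemma 1, all the points $z_\xi$ belong to $K$ whenever $\sin\beta\le w$.

**Proof of Theorem 1(a), (b).** Take for $\zeta=0$ a boundary point where $|p|$ attains its maximum on $K$. If $\sin\beta\le w$, the integral in (10) is then nonpositive.

For (a), use Case I. Since $w\le1/3$, there is $\ell\in(0,0.17]$ with $2\ell(1-0.3\ell^2)=w$. For this $\ell$ we have $(1+0.31\ell^2)(1-0.3\ell^2)\ge1$, so (12) gives $\sin\beta\le w$. Also $2\ell k_0=\kappa w$. Now (10) yields $|p'(0)|\ge\kappa wn|p(0)|$.

For (b), use Case II with $\ell=w/2$, which Lemma 1 permits. Again $\sin\beta\le w$, and (10) yields
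$$|p'(0)|\ge\frac{0.286}{1.43}\,wn|p(0)|=\frac{wn}5|p(0)|.\qquad∎$$

**Proof of Theorem 3.** Now $\zeta=0$ is an arbitrary boundary point. Use Case II with $\ell=w/4$, and write $z=z_\xi$.

By (12), $\sin\beta\le w/2$, so $\beta\le\alpha/2$. Hence the disc with centre $z$ and radius $\operatorname{Im}z\ge|z|/2$ lies in $\Delta_\alpha$. By (11), $|\operatorname{Re}z|\le1.26\operatorname{Im}z$, so
$$\operatorname{dist}(z,\partial\mathcal C)\ge\frac{\sqrt3-1.26}{2\sqrt{1+1.26^2}}\,|z|>\frac{|z|}7.$$
Lemma 1 gives $z\in\Gamma(0)$. By the convexity of $K$, the whole segment $[0,z]$ lies in $\Gamma(0)$.

Put $H=\max_{\Gamma(0)}|p'|/|p(0)|$. Integrating $p'$ along $[0,z]$ and using (11),
$$\log|p(z)/p(0)|\le|z|H\le hNH.$$
By (5), $\int N\,d\nu<1$. Since $X\le1$, inequality (10) gives $0.143\,wn\le2.43H$. Hence $H\ge wn/17$. ∎

## 5. Proof of Theorem 2

We use the classical Hardy–Littlewood argument for nontangential maximal functions. We give the details because the constants must not depend on $K$. Let $\phi=|p'|^{q/2}$, a continuous subharmonic function. Write $D(z,r)$ for an open disc.

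**Step 1: a Poisson estimate.** For $z\in\operatorname{int}K$ and $\delta=\operatorname{dist}(z,\partial K)$, we claim that
$$\phi(z)\le\frac{16}{\pi^2}\int_{\partial K}\frac{\delta}{|z-\xi|^2}\,\phi(\xi)\,|d\xi|.\tag{13}$$
We may assume that $\partial K$ is smooth. Indeed, $K$ is a Hausdorff limit of smooth convex domains, and their arc length measures converge weakly to that of $\partial K$.

Let $g$ be the Green function of $\operatorname{int}K$ with pole $z$. Let $\tilde z$ be the reflection of $z$ in the supporting line at a nearest boundary point. Comparison with the half-plane gives
$$g(t)\le\log\frac{|t-\tilde z|}{|t-z|}\le\frac{2\delta}{|t-z|}.$$

Fix $\xi\in\partial K$ and put $\rho=|z-\xi|/2$. The set $K\cap D(\xi,\rho)$ lies in a half-disc centred at $\xi$. By the maximum principle, $g$ is bounded on this set by $2\delta/\rho$ times the harmonic measure of the semicircle in that half-disc. This harmonic measure vanishes at $\xi$ and has inward normal derivative $4/(\pi\rho)$ there. So the Poisson kernel of $K$ satisfies
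$$\frac1{2\pi}\,\partial_ng(\xi)\le\frac{4\delta}{\pi^2\rho^2}=\frac{16\,\delta}{\pi^2|z-\xi|^2}.$$
This proves (13).

**Step 2: the maximal function.** For $f\ge0$ on $\partial K$ put
$$\mathcal Mf(\zeta)=\sup_{r>0}\frac1r\int_{\partial K\cap D(\zeta,r)}f\,|d\xi|.$$
Let $z\in\Gamma(\zeta)\setminus\{\zeta\}$ and $m(r)=\int_{\partial K\cap D(z,r)}\phi\,|d\xi|$. Then $m(r)=0$ for $r\le\delta$, and $m(r)\le(r+7\delta)\mathcal M\phi(\zeta)$ for all $r$. By (13),
$$\phi(z)\le\frac{16\delta}{\pi^2}\int_\delta^\infty\frac{2m(r)}{r^3}\,dr\le\frac{144}{\pi^2}\,\mathcal M\phi(\zeta).$$
The final bound also holds for $z=\zeta$, since $\mathcal M\phi(\zeta)\ge\phi(\zeta)$ by continuity. Theorem 3 now gives
$$\Big(\frac{wn}{17d^2}|p(\zeta)|\Big)^{q/2}\le\frac{144}{\pi^2}\,\mathcal M\phi(\zeta)\qquad(\zeta\in\partial K).\tag{14}$$

**Step 3: the $L^2$ bound.** Perimeter is monotone under inclusion of convex sets, so $\partial K\cap D(\zeta,r)$ has length at most $2\pi r$. Hence $\|\mathcal Mf\|_\infty\le2\pi\|f\|_\infty$, and Vitali's covering lemma gives
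$$|\{\mathcal Mf>\lambda\}|\le6\pi\|f\|_1/\lambda.$$
Splitting $\phi$ at height $\lambda/(4\pi)$, we obtain
$$\|\mathcal M\phi\|_2^2\le\int_0^\infty2\lambda\cdot\frac{12\pi}\lambda\int_{\{\phi>\lambda/(4\pi)\}}\phi\,|d\xi|\,d\lambda=96\pi^2\|\phi\|_2^2.$$

Square (14) and integrate over $\partial K$. Since $144\sqrt{96}/\pi<450$,
$$\Big(\frac{wn}{17d^2}\Big)^q\|p\|_q^q\le450^2\,\|p'\|_q^q.\qquad∎$$

## 6. Optimality: proof of Theorem 1(c)

The construction uses the semicircle law, the equilibrium distribution in a quadratic external field [9].

**Step 1: a potential in a strip.** Fix $a_1\in(a,1)$ with $\sqrt{1+a_1^2}-1<\kappa'$. Let $\tau$ be the measure on $i+[-a_1,a_1]$ with density $\pi^{-1}\sqrt{a_1^2-\xi^2}$ at $i+\xi$. Put
$$F(z)=-\tfrac12\operatorname{Re}z^2+\int\log|z-t|\,d\tau(t).$$
The Cauchy transform of the semicircle law gives, off the segment,
$$F_x-iF_y=-i-\sqrt{(z-i)^2-a_1^2},$$
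where the square root behaves like $z-i$ at infinity.

For $0\le y<1$, the derivative $F_x(x+iy)$ has the sign of $-x$. Also,
$$F_y(iy)=1-\sqrt{(1-y)^2+a_1^2}.$$
Thus $F(iy)$ is convex on $[0,1]$, and by (1),
$$F(i)-F(0)=1-\int_0^1\sqrt{s^2+a_1^2}\,ds<1-\int_0^1\sqrt{s^2+a^2}\,ds=0.$$
So $0$ is the unique maximum point of the continuous function $F$ on the strip $0\le y\le1$. Since $|\nabla F(0)|=\sqrt{1+a_1^2}-1<\kappa'$, we can fix an open disc $D_0$ about $0$, of radius less than $1/2$, with $\sup_{D_0}|\nabla F|<\kappa'$.

**Step 2: passing to a triangle.** For large $r$ let
$$K_r=\Big\{x+iy:\ x\le r^2,\ 0\le y\le\frac{x+r}{r-1}\Big\}.$$
This right triangle has $d\sim r^2$ and $w\sim r$. It contains the support of the measure
$$\lambda_r=r^2\delta_{-r}+r^3\delta_{r^2}+\tau,$$
whose mass is $m_r\sim r^3\sim d^2/w$. Up to an additive constant, $\int\log|z-t|\,d\lambda_r(t)$ equals
$$F_r(z)=r^2\log|1+z/r|+r^3\log|1-z/r^2|+\int\log|z-t|\,d\tau(t).$$
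We have $F_r(0)=F(0)$ and $F_r\to F$ locally uniformly. Also $\nabla F_r\to\nabla F$ uniformly on $D_0$.

We claim that the maximum points of $F_r$ on $K_r$ stay bounded as $r\to\infty$. The function
$$\psi(t)=\frac{t-\log(1+t)}{t^2}=\int_0^1\frac{s\,ds}{1+st}$$
decreases on $(-1,\infty)$. Uniformly for $z=x+iy\in K_r\setminus\{-r\}$,
$$r^2\log|1+z/r|\le rx-x^2\psi(x/r)+O(1),\qquad r^3\log|1-z/r^2|\le-rx+\frac{|z|^2}{2r}.$$
On $K_r$ we have $\psi(x/r)\ge\psi(r)\sim1/r$ and $|z|^2\le(1+o(1))x^2+O(1)$. So for large $r$,
$$\frac{|z|^2}{2r}\le\tfrac23x^2\psi(x/r)+O(1).$$
Since also $\psi(x/r)\ge1/(2+2|x|)$, we get
$$F_r(z)\le-\frac{x^2}{6(1+|x|)}+O\big(\log(2+|x|)\big)$$
uniformly in $r$. This proves the claim.

Any limit point of the maximum points lies in the strip and satisfies $F\ge F(0)$, so it is $0$. Consequently, for all large $r$, the function
$$W(z)=m_r^{-1}\int\log|z-t|\,d\lambda_r(t)$$
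attains its maximum $W_0$ on $K_r$ only in $D_0$, and
$$\sup_{D_0}|\nabla W|<\kappa'\,w/d^2.\tag{15}$$

**Step 3: polynomials.** Fix such an $r$. Choose monic polynomials $p_n$ of degree $n$, with zeros in $\operatorname{supp}\lambda_r$, whose normalized zero counting measures converge weakly to $\lambda_r/m_r$. Uniformly on $D_0$,
$$n^{-1}\log|p_n|\to W,\qquad n^{-1}|p_n'/p_n|\to|\nabla W|.$$

For some $\theta>0$ we have $W\le W_0-3\theta$ on a compact neighbourhood of $K_r\setminus D_0$. By the principle of descent [9, Section I.6], $\limsup n^{-1}\log|p_n(z_n)|\le W(z)$ whenever $z_n\to z$. Hence $|p_n|\le e^{n(W_0-2\theta)}$ on that neighbourhood for large $n$. Cauchy's estimate gives
$$\sup_{K_r\setminus D_0}|p_n'|=O\big(e^{n(W_0-2\theta)}\big).$$

By the maximum principle, $W_0$ is attained on $\partial K_r\cap D_0$. So for each $0<q\le\infty$ we have $\|p_n\|_q\ge e^{n(W_0-\theta)}$ for large $n$. The part of $\partial K_r$ outside $D_0$ therefore contributes negligibly to $\|p_n'\|_q/\|p_n\|_q$, and (15) yields
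$$\limsup_{n\to\infty}\frac{\|p_n'\|_q}{n\|p_n\|_q}\le\sup_{D_0}|\nabla W|<\kappa'\,\frac w{d^2}.\qquad∎$$
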